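\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal O}
\newcommand{\kb}{{\bar k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{c-Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\pInd}{\Ind_{\ov P}^G}
\newcommand{\qInd}{\Ind_{\ov Q}^G}
\newcommand{\kind}{\ind_K^G}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
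\newtheorem{lm}[equation]{Lemma}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[A short proof of the mod $p$ classification for $\GL_n$]
{A short proof of Herzig's classification of mod $p$ representations of a $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Herzig's theorem, which describes the irreducible admissible
$\ov{\mathbb F}_p$-representations of $\GL_n(F)$, for $F$ a $p$-adic field, in terms of
supersingular ones. The main step is a direct proof that such a representation is a character,
is supersingular, or is a quotient of a proper parabolic induction. The theorem then follows from
a computation of Jacquet modules. We need no change of weight, no comparison of compact with
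parabolic induction, and no Iwahori Hecke algebra. The irreducibility of the generalised Steinberg
representations is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite extension $F/\mathbb Q_p$ and an algebraic closure $\kb$ of its residue field $k$, and
put $G=\GL_n(F)$. Barthel and Livn\'e \cite{BL} discovered for $n=2$ that the irreducible smooth
$\kb$-representations of $G$ with a central character are either constituents of principal series or
of a new kind, which they called supersingular. Herzig \cite{Her} defined supersingularity for every
$n$ (see Definition~\ref{df:ss}) and reduced the classification of the irreducible admissible
representations to that of the supersingular ones. Our aim is to give a simpler proof of his theorem.

For a standard (block upper triangular) parabolic subgroup $P$ with opposite $\ov P$, the
generalised Steinberg representation $\Sp_P$ is the quotient of $\pInd 1$ by the sum of the
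$\qInd 1$ with $Q\supsetneq P$.

\begin{thm}[{\cite[Thm.~1.1]{Her}}]\label{thm:main}
Consider the representations $\pInd(\sigma_1\otimes\dots\otimes\sigma_r)$ attached to the following
data.
\begin{enumerate}
\item $P$ is the standard parabolic subgroup with blocks of sizes $n_1,\dots,n_r$.
\item Each $\sigma_a$ is a representation of $\GL_{n_a}(F)$ of one of two kinds:
 \begin{itemize}
 \item $n_a>1$ and $\sigma_a$ is irreducible, admissible and supersingular;
 \item $\sigma_a=\Sp_{Q_a}\otimes(\eta_a\circ\det)$, with $Q_a$ a standard parabolic subgroup of
  $\GL_{n_a}(F)$ and $\eta_a:F^\times\to\kb^\times$ a smooth character.
 \end{itemize}
\item If $\sigma_a$ and $\sigma_{a+1}$ are both of the second kind, then $\eta_a\ne\eta_{a+1}$.
\end{enumerate}
These representations are irreducible and admissible, and every irreducible admissible
representation of $G$ is isomorphic to one of them. Its isomorphism class determines $P$ and the
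isomorphism class of each $\sigma_a$.
\end{thm}

An irreducible admissible representation is \emph{supercuspidal} if it is not a subquotient of a
representation induced from an irreducible admissible representation of a proper Levi subgroup.

\begin{coroll}[{\cite[Cor.~1.2]{Her}}]\label{cor:main}\leavevmode
\begin{enumerate}
\item A representation parabolically induced from an irreducible admissible one has finite length
 and is multiplicity free.
\item For irreducible admissible representations of $G$, supersingularity and supercuspidality are
 equivalent.
\end{enumerate}
\end{coroll}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

Herzig's proof has four substantial ingredients:
\begin{itemize}
\item[(a)] an isomorphism between compact and parabolic inductions, valid for sufficiently regular
 weights \cite[\S3]{Her};
\item[(b)] a change of weight theorem, derived from the Lusztig--Kato formula
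 \cite[\S\S5--6]{Her};
\item[(c)] Gro\ss e-Kl\"onne's study of the $\Sp_P$ through their Iwahori invariants \cite{GK};
\item[(d)] a calculation in the Iwahori Hecke algebra which recognises the trivial representation
 \cite[\S9.1]{Her}.
\end{itemize}
The extensions to other groups by Abe \cite{Abe} and by Abe, Henniart, Herzig and Vign\'eras
\cite{AHHV} rely on versions of (a)--(c), and replace (d) by an analysis of the subquotients of
compact inductions. Abe, Herzig and Vign\'eras \cite[\S6]{AHV2} later found a more elementary proof
of (b) for split groups. Inserting it in \cite{Her} gives the simplest earlier proof of
Theorem~\ref{thm:main} that we know.

We use none of (a)--(d). Apart from standard structure theory, we quote only the foundational
results listed in \S\ref{sec:background}: generalities on admissibility, the description of the
weights, the Satake isomorphism (only to spell out the definition of supersingularity), and the
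adjunction property of Emerton's ordinary parts. The proof in \cite{Her} rests on the same
foundations. We do not address the results of \cite{Her} on groups other than $\GL_n$.

\subsection{Methods used}\label{sec:methods}

\subsubsection{A trichotomy}
The following statement is known as a consequence of the classification; see the computation of
ordinary parts by Abe, Henniart and Vign\'eras \cite[Thm.~1.1]{AHV1}. We reverse the order and prove
it first.

\begin{thm}\label{thm:tri}
Let $n\ge2$. An irreducible admissible representation $\pi$ of $G$ has exactly one of the following
properties.
\begin{enumerate}
\item It is a character.
\item It is supersingular.
\item It is a quotient of $\pInd\sigma$, where $P=MN$ is a proper standard parabolic subgroup and
 $\sigma$ is an irreducible admissible representation of $M$.
\end{enumerate}
\end{thm}

Here is the idea. Let $K=\GL_n(\O)$, let $V$ be an irreducible representation of $K$, and suppose
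that (iii) fails. Then any $G$-linear map $\kind V\to\pi$ kills all functions of a fixed level whose
support is far from the origin of the building. We apply this to the powers of a generator $T_i$ of
the Hecke algebra. If $\dim V>1$, the support of $T_i^m$ moves off to infinity, so $T_i$ acts
nilpotently. If $V$ is trivial, $T_i^m$ is the characteristic function of a large ball. A small
translation changes the ball only far from the origin, so its image in $\pi$ is fixed by
$\SL_n(F)$. Hence $T_i$ acts nilpotently or $\pi$ is a character.

The vanishing statement is modelled on the criterion of Harish-Chandra and Jacquet: a complex
representation without Jacquet modules has matrix coefficients with compact support modulo the
centre. For Hecke modules in characteristic $p$ there are related descriptions of supersingularity,
due to Ollivier \cite[\S5]{Oll} and to He and Nie \cite{HN}.

\subsubsection{Irreducibility and uniqueness}
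Call a representation \emph{standard} if it is induced from a tensor product of characters and
supersingular representations. By Theorem~\ref{thm:tri}, every irreducible admissible representation
is a quotient of a standard one. On the other hand, each representation $\pi$ listed in
Theorem~\ref{thm:main} embeds in a representation $I^*$ induced from supersingular and twisted
Steinberg representations. Frobenius reciprocity determines all maps from standard representations
to $I^*$, and the image of each non-zero one turns out to contain $\pi$. This gives irreducibility
and uniqueness together. Realising an irreducible object as the image of a map from a standard to a
costandard one is, of course, familiar from the Langlands classification.

\subsection{Arrangement of the paper}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:parab} contains
three elementary lemmas on functions on flag varieties. They are essentially known, and we include
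their proofs. Theorem~\ref{thm:tri} is proved in \S\ref{sec:ss}, and Theorem~\ref{thm:main} and its
corollary in \S\ref{sec:class}.

\subsection{Notation}
We write $\O$ for the valuation ring of $F$, $\varpi$ for a uniformiser, $\ord$ for the valuation
and $q$ for $\#k$. Let $Z$ be the centre of $G$, let $B=TU$ be the upper triangular Borel subgroup,
and let $W$ be the group of permutation matrices. For $m\ge1$, $K(m)$ is the group of matrices in $K$
congruent to $1$ modulo $\varpi^m$. The centre of a Levi subgroup $M$ is $Z_M$.

We identify the set of simple roots with $\Delta=\{1,\dots,n-1\}$. A subset $J\subset\Delta$ defines
the standard parabolic subgroup $P_J=M_JN_J$, with $P_\varnothing=B$, and the group
$W_J=W\cap M_J$. We put $P^i=P_{\Delta-\{i\}}$. A bar denotes the opposite subgroup.

An element $\mu\in\Z^n$ is \emph{dominant} if $\mu_1\ge\dots\ge\mu_n$. We let
$t_\mu=\diag(\varpi^{\mu_1},\dots,\varpi^{\mu_n})$, and $t_i=t_{\omega_i}$, where
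$\omega_i=(1,\dots,1,0,\dots,0)$ has $i$ ones. The usual pairing on $\Z^n$ is
$\langle\ ,\ \rangle$.

Representations are smooth and have coefficients in $\kb$. Parabolic induction is unnormalised, with
$G$ acting by right translation. We abbreviate $\pInd(\sigma_1\otimes\dots\otimes\sigma_r)$ to
$\sigma_1\times\dots\times\sigma_r$, and $\pi\otimes(\eta\circ\det)$ to $\pi\otimes\eta$.

\section{Background}\label{sec:background}

\subsection{Smooth representations}\label{sec:smooth}
A pro-$p$ group fixes a non-zero vector in each of its non-zero representations. Hence irreducible
admissible representations satisfy Schur's lemma. Hence also every non-zero admissible representation
has an irreducible subrepresentation: choose a non-zero subrepresentation $\pi$ with
$\dim\pi^{K(1)}$ minimal, and take the one generated by $\pi^{K(1)}$.

As usual, it follows that the irreducible admissible representations of a Levi subgroup are the
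tensor products of irreducible admissible representations of its blocks. (If $\pi$ is irreducible
admissible for $G_1\times G_2$, its invariants under an open pro-$p$ subgroup of $G_2$ contain an
irreducible admissible $G_1$-representation $\pi_1$, and then
$\pi\cong\pi_1\otimes\Hom_{G_1}(\pi_1,\pi)$.)

Parabolic induction is exact and transitive, and preserves admissibility. Quotients of admissible
representations are admissible, since Iwasawa algebras of compact $p$-adic Lie groups are noetherian.
See \cite[\S\S2.2, 4.1]{Eme} and \cite{Hen}.

\subsection{Weights}\label{sec:weights}
A \emph{weight} is an irreducible representation of $K$, or equivalently of $\GL_n(k)$. Every
non-zero representation of $G$ contains one. Each weight is the restriction to $\GL_n(k)$ of an
irreducible algebraic representation $F(\nu)$ whose highest weight $\nu\in\Z^n$ satisfies
$0\le\nu_a-\nu_{a+1}\le q-1$ for all $a\in\Delta$, and each such $\nu$ gives a weight
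\cite[Appendix, Prop.~1.3]{Her09}. The weights $F^M(\nu)$ of a Levi subgroup $M$ are described in the
same way, block by block.

Let $V=F(\nu)$ be a weight and $P^i=MN$. Decompose $V=\bigoplus_\xi V_\xi$ under the algebraic
diagonal torus, and let $p_i\in\End V$ be the projection onto the sum of the $V_\xi$ with
$\langle\xi,\omega_i\rangle=\langle\nu,\omega_i\rangle$, along the other $V_\xi$. By a theorem of
Smith and Cabanes (see \cite[Lemma~2.5]{Sat} and \cite[II.2.11]{Jan}), the image of $p_i$ is
$V^{N(k)}\cong F^M(\nu)$ and its kernel is that of $V\to V_{\ov N(k)}$.

For a representation $\sigma$ of $M$ and $f\in\Hom_K(V,\Ind_{\ov{P^i}}^G\sigma)$, put
$\bar f(x)=f(x)(1)$. By the Iwasawa decomposition and Frobenius reciprocity, $f\mapsto\bar f$ is an
isomorphism
\begin{equation}\label{eq:frob}
\Hom_K(V,\Ind_{\ov{P^i}}^G\sigma)\cong\Hom_{M(\O)}(V_{\ov N(k)},\sigma).
\end{equation}
In particular $\bar f=\bar f\circ p_i$.

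\subsection{Hecke operators}\label{sec:hecke}
Write $[g,x]$ for the element $g\otimes x$ of $\kind V=\kb[G]\otimes_{\kb[K]}V$. We say that it is
supported on $gK$. For $i\in\Delta$ there is an element $T_i$ of $\HH_G(V)=\End_G(\kind V)$ with
\begin{equation}\label{eq:Ti}
T_i[1,x]=\sum_{\kappa\in K/(K\cap t_iKt_i^{-1})}[\kappa t_i,\,p_i(\kappa^{-1}x)].
\end{equation}
The index set is $\GL_n(k)/\ov{P^i}(k)$. The algebra $\HH_G(V)$ acts by precomposition on
$\Hom_K(V,\pi)=\Hom_G(\kind V,\pi)$, and we denote this action by $f\mapsto fT$.

\begin{df}\label{df:ss}
An irreducible admissible representation $\pi$ of $G$ is \emph{supersingular} if $T_i$ is nilpotent
on $\Hom_K(V,\pi)$ for every weight $V$ and every $i\in\Delta$.
\end{df}

This agrees with the definition in \cite[\S1.2.1]{Her}. Indeed, the Satake isomorphism
\cite[Thm.~1.2]{Sat} identifies $\HH_G(V)$ with the algebra of the monoid of antidominant coweights.
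It is unitriangular, so it sends $T_i$ to the minuscule coweight $-\omega_i$. Herzig asks that every
system of eigenvalues on $\Hom_K(V,\pi)$ vanish on the non-invertible elements of the monoid, and
these form the ideal generated by $-\omega_1,\dots,-\omega_{n-1}$. For $n=1$ every character is
supersingular.

\subsection{Ordinary parts}\label{sec:ord}
Let $P=MN$ be a standard parabolic subgroup, $N^\circ=N\cap K(2)$ and
$Z_M^+=\{z\in Z_M: zN^\circ z^{-1}\subset N^\circ\}$. For any representation $\pi$ of $G$, the monoid
$Z_M^+$ acts on $\pi^{N^\circ}$ by
\[ h_z(y)=\sum_{u\in N^\circ/zN^\circ z^{-1}}uzy. \]
Emerton defines $\Ord_P\pi$ as the space of $Z_M$-finite vectors in
$\Hom_{Z_M^+}(Z_M,\pi^{N^\circ})$. If $\pi$ is admissible, then $\Ord_P\pi$ is an admissible
representation of $M$, and
\begin{equation}\label{eq:adj}
\Hom_G(\pInd\sigma,\pi)\cong\Hom_M(\sigma,\Ord_P\pi)
\end{equation}
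for every admissible $\sigma$. See \cite[Def.~3.1.9, Thms.~3.3.3 and~4.4.6]{Eme}, and \cite{Vig16}
for general coefficients. So for irreducible admissible $\pi$, we have $\Ord_P\pi\ne0$ if and only if
$\pi$ is a quotient of $\pInd\sigma$ with $\sigma$ admissible, and then $\sigma$ can be chosen
irreducible.

\section{Parabolic inductions}\label{sec:parab}

\subsection{The big cell}
For a standard parabolic subgroup $P=MN$, let $\CC_P(\sigma)\subset\pInd\sigma$ be the
$P$-subrepresentation of functions supported in $\ov PN$. Restriction to $N$ identifies it with
$C_c^\infty(N)\otimes\sigma$. For arguments like the following, see \cite{Vig08}, \cite[\S4]{Eme}
and Step~4 in the proof of \cite[Thm.~3.1]{Her}.

\begin{lm}\label{lm:cell}
Let $\sigma$ and $\sigma'$ be irreducible admissible representations of $M$.
\begin{enumerate}
\item $\CC_P(\sigma)$ is irreducible under $P$ and generates $\pInd\sigma$ under $G$. Thus a non-zero
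 $G$-linear map out of $\pInd\sigma$ is injective on $\CC_P(\sigma)$.
\item $\Hom_P(\CC_P(\sigma),\CC_P(\sigma'))=\Hom_M(\sigma,\sigma')$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $z\in Z_M$ such that the pro-$p$ groups $N_m=z^mN(\O)z^{-m}$, $m\in\Z$, decrease to $1$ and
have union $N$. Let $e_m(x)=1_{N_m}\otimes x$. As $z$ acts on $\sigma$ by a scalar, $e_m(x)$ is a
non-zero multiple of $z^me_0(x)$. Also
\begin{equation}\label{eq:sum}
e_m(x)=\sum_{u\in N_m/N_{m'}}u\,e_{m'}(x)\qquad(m\le m').
\end{equation}

(i) A non-zero $P$-subrepresentation contains a non-zero function supported in some $N_m$, and so
one which is moreover fixed by $N_m$. This is $e_m(x)$ for some $x\ne0$. The subrepresentation then
contains all $N$-translates of all $e_{m'}(x)$, and these span $C_c^\infty(N)\otimes x$. The vectors
$x$ for which it contains $C_c^\infty(N)\otimes x$ form an $M$-stable subspace, which must be
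$\sigma$. For generation, partition $\ov P\backslash G$ into compact open sets, each lying in a
translate of the big cell.

(ii) Let $\Phi:\CC_P(\sigma)\to\CC_P(\sigma')$ be $P$-linear. Since $\Phi(e_{m'}(x))$ is a multiple
of $z^{m'}\Phi(e_0(x))$, its support shrinks to $1$ as $m'\to\infty$. By \eqref{eq:sum},
$\Phi(e_m(x))$ is supported in $N_m$. It is fixed by $N_m$, so it equals $e_m(\psi(x))$ for a linear
map $\psi$, and \eqref{eq:sum} shows that $\psi$ does not depend on $m$. Therefore
$\Phi=1\otimes\psi$, and evaluation at $1$ shows that $\psi$ is $M$-linear.
\end{proof}

\subsection{Jacquet modules}
In characteristic $p$ only the closed orbit contributes to the Jacquet module of an induced
representation. This is part of \cite[Thm.~1.2]{AHV1}.

\begin{lm}\label{lm:jacquet}
Let $P=MN$ and $Q=LN'$ be standard parabolic subgroups and $\tau$ a representation of $L$. Then
restriction to $M$ induces an isomorphism
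\[ (\qInd\tau)_{\ov N}\cong\Ind_{\ov Q\cap M}^M(\tau_{\ov N\cap L}). \]
\end{lm}

\begin{proof}
Let $X=\ov Q\backslash G$, a space of flags, and let $Y=\ov Q\backslash\ov QM$, a closed subset.
Let $(F_j)$ be the increasing flag with stabiliser $\ov P$. If a subspace of $F_j$ is stable under an
open subgroup of $\ov N$ and is not contained in $F_{j-1}$, then it contains $F_{j-1}$. So a flag
fixed by an open subgroup of $\ov N$ is given by flags in the spaces $F_j/F_{j-1}$, and therefore
lies in $Y$.

Suppose that $f\in\qInd\tau$ vanishes on $Y$. We show that $f$ is zero in the coinvariants. Choose
$m_0$ such that $K(m_0)$ fixes $f$, and let $\Gamma=\ov N\cap K(m_0)$. For $m\ge m_0$, the group
$\Gamma$ permutes the finitely many $K(m)$-orbits in the support of $f$. Let $\Omega_m$ be the union
of those orbits that it preserves. The compact sets $\Omega_m$ decrease, and their intersection is
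empty, because it consists of $\Gamma$-fixed points outside $Y$. Hence some $\Omega_m$ is empty. For
this $m$, write $f$ as the sum of its restrictions to the $K(m)$-orbits in its support. The pro-$p$
group $\Gamma$ permutes the summands and fixes none, so their sum is zero in the coinvariants.

We may therefore replace $\qInd\tau$ by its quotient $\Ind_{\ov Q\cap M}^M\tau$. There $u\in\ov N$
acts by $(uf)(g)=(gug^{-1})f(g)$ for $g\in M$, where $\ov N\subset\ov Q$ acts on $\tau$ through
$\ov N\cap L$. So the functions $(u-1)f$ take values in the kernel of $\tau\to\tau_{\ov N\cap L}$.
Conversely, a function with values in this kernel agrees with a sum of such functions at any given
point of $Y$, and hence near that point. Since $\ov N$ commutes with multiplication by locally
constant functions on $Y$, it is such a sum globally.
\end{proof}

\subsection{Generalised Steinberg representations}
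For $J\subset\Delta$ put
\[ A_J=\Ind_{\ov{P_J}}^G1\subset A_\varnothing,\qquad
 \Sp_J=A_J\Big/\sum_{J'\supsetneq J}A_{J'},\qquad
 A_J^*=A_\varnothing\Big/\sum_{j\notin J}A_{\{j\}}. \]
Thus $\Sp_J=\Sp_{P_J}$. Let $\St=\Sp_\varnothing$, and let $\St_M$ be the tensor product of the
representations $\St$ of the blocks of a Levi subgroup $M$. Exactness and transitivity of induction
give
\begin{equation}\label{eq:Astar}
A_J^*=\pInd\St_M,\qquad\text{where } P=MN=P_{\Delta-J}.
\end{equation}
The next lemma is the classical analysis of these representations by Bruhat cells; compare
\cite{SS}, \cite{GK} and, for (ii), \cite{Vig08}.

\begin{lm}\label{lm:bruhat}\leavevmode
\begin{enumerate}
\item $\Sp_J$ is non-zero, and the natural map $\Sp_J\to A_J^*$ is injective.
\item The map $\CC_B(1)\to\St$ is bijective. In particular $\St$ is irreducible, even under $B$.
\end{enumerate}
\end{lm}

\begin{proof}
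For $w\in W$ let $C_w=\ov BwB$. Its closure is $\bigcup_{y\ge w}C_y$, and $G_w=\bigcup_{y\le w}C_y$ is
open. Let $J(w)$ be the set of $j\in\Delta$ with $s_jw<w$, where $s_j$ is the simple reflection. Then
$J\subset J(w)$ if and only if $w$ is the longest element of $W_Jw$.

Let $P=P_{J(w)}$. The set $\{y:y\le w\}$ is stable under left multiplication by $W_{J(w)}$, so
$\ov PG_w=G_w$. Moreover $U\cap w^{-1}\ov Pw=U\cap w^{-1}\ov Bw$, so $\ov B\backslash C_w$ maps
homeomorphically onto the locally closed subset $\ov P\backslash\ov PwB$ of $\ov P\backslash G_w$.
By extending functions, we can thus choose a subspace $E_w\subset A_{J(w)}$ of functions supported in
$G_w$ which restricts isomorphically onto $C_c^\infty(\ov B\backslash C_w)$. We claim that
\begin{equation}\label{eq:basis}
A_J=\bigoplus_{J(w)\supset J}E_w\qquad\text{for all }J\subset\Delta.
\end{equation}
The sum is direct by the condition on supports, and it lies in $A_J$. Let $0\ne f\in A_J$, and take
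$w$ of maximal length with $f|_{C_w}\ne0$. As $f$ is left invariant under $W_J$, we have
$J\subset J(w)$. As $f$ vanishes on the boundary of $C_w$, its restriction to $\ov B\backslash C_w$
has compact support. Subtracting an element of $E_w$ removes this restriction, and otherwise changes
$f$ only on cells indexed by shorter elements. The claim follows by induction.

By \eqref{eq:basis}, $\Sp_J$ and $A_J^*$ are identified with the sums of the $E_w$ over $J(w)=J$ and
over $J(w)\subset J$, respectively. The longest element $w$ of $W_J$ has $J(w)=J$, so (i) follows. For
(ii), note that only $w=1$ has $J(w)=\varnothing$ and that $E_1=\CC_B(1)$, and use
Lemma~\ref{lm:cell}(i).
\end{proof}

\section{Hecke operators and supersingularity}\label{sec:ss}

In this section $n\ge2$, and we prove Theorem~\ref{thm:tri}.

\subsection{Hecke operators on parabolic inductions}
The first lemma is an instance of the compatibility of the Satake transform with induction
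\cite[\S2.3]{Her}. It has a short direct proof.

\begin{lm}\label{lm:injective}
Let $P=MN=P^i$. For any representation $\sigma$ of $M$ and any weight $V$, the operator $T_i$ is
injective on $\Hom_K(V,\pInd\sigma)$.
\end{lm}

\begin{proof}
By \eqref{eq:frob} it is enough to show that $\ov{fT_i}=t_i\bar f$. Formula \eqref{eq:Ti} expresses
$\ov{fT_i}(x)$ as a sum over the Grassmannian $\GL_n(k)/\ov P(k)$. Represent a point of it by
$\kappa=bw$, with $b\in\ov P(\O)$ and $w\in W$. The projections $p_i$ and $p'=wp_iw^{-1}$ commute,
since both act by scalars on each $V_\xi$. As $\bar f=\bar fp_i$, the term indexed by $\kappa$ is
\[ b\,(wt_iw^{-1})\,\bar f(p'b^{-1}x)=b\,(wt_iw^{-1})\,\bar f(p'p_ib^{-1}x). \]
The right side depends on $b$ only through its image in $M(\O)$. So the terms are constant along the
orbits of the $p$-group $\ov N(k)$, and only fixed points contribute. The only fixed point is the
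base point, whose term is $t_i\bar f(x)$.
\end{proof}

\begin{prop}\label{prop:ss-cusp}
Let $\pi$ be supersingular and let $P=MN$ be a proper standard parabolic subgroup.
\begin{enumerate}
\item $\pi_{\ov N}=0$. In particular $\pi$ is not a character.
\item $\pi$ is not a quotient of $\pInd\sigma$ for any admissible $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts we may enlarge $P$ and assume that $P=P^i$.

(i) Otherwise $\pi$ embeds in $\pInd\pi_{\ov N}$. If $V$ is a weight of $\pi$, then $T_i$ is
injective on $\Hom_K(V,\pi)\ne0$ by Lemma~\ref{lm:injective}, a contradiction.

(ii) Suppose that $\pInd\sigma\onto\pi$. By \S\ref{sec:ord} we may take $\sigma$ irreducible. Let
$F^M(\nu)$ be a weight of $\sigma$. Adding a multiple of $(q-1)\omega_i$ to $\nu$, we arrange that
$1\le\nu_i-\nu_{i+1}\le q-1$. Then $V=F(\nu)$ is a weight, and $\Hom_K(V,\pInd\sigma)\ne0$ by
\eqref{eq:frob}.

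Let $f$ be any non-zero element of this space and $v\in V$ a highest weight vector. Since
$\nu_i>\nu_{i+1}$, we have $p_i(wv)=0$ for $w\in W-M$, and so $f(v)(w)=\bar f(p_iwv)=0$ for these
$w$. The function $f(v)$ is fixed by $I=K(1)U(\O)$, and $G=\ov PWI$. Hence $f(v)$ is supported in
$\ov PI\subset\ov PN$, and its image in $\pi$ is non-zero by Lemma~\ref{lm:cell}(i). Thus
$\Hom_K(V,\pInd\sigma)$ embeds in $\Hom_K(V,\pi)$, and Lemma~\ref{lm:injective} again gives a
contradiction.
\end{proof}

\subsection{Representations without ordinary parts}
Put $H=K(2)$.

\begin{lm}\label{lm:far}
Let $\pi$ be admissible, with $\Ord_{P^i}\pi=0$ for all $i\in\Delta$. There is a finite union
$\Omega$ of double cosets $KZgK$ with the following property. For every weight $V$, every $G$-linear
map $f:\kind V\to\pi$ kills the $H$-invariant elements supported outside $\Omega$.
\end{lm}

\begin{proof}
Let $H^+=H\cap U$, so that $H=H^+(H\cap\ov B)$. Let $P^i=MN$ and $z\in Z_M^+$. The Iwahori
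decomposition gives
\[ N^\circ/zN^\circ z^{-1}=H^+/zH^+z^{-1}=H/(H\cap zHz^{-1}), \]
so $h_z$ preserves the $H$-invariants of any representation. Write $h_i=h_{t_i}$. If $h_i$ were not
nilpotent on the finite-dimensional space $\pi^H$, the commuting operators $h_z$ would have a common
eigenvector $y$, with eigenvalues $\chi(z)$, such that $\chi(t_i)\ne0$. The monoid $Z_M^+$ is
generated by $t_i$ and its invertible elements, so $\chi$ would extend to a character of $Z_M$, and
$z\mapsto\chi(z)y$ would be a non-zero element of $\Ord_{P^i}\pi$. Hence there is a $d$ such that
$h_i^d=0$ on $\pi^H$ for all $i$.

Let $\Omega$ be the union of the $Kt_\mu K$ with $\mu$ dominant and $\mu_i-\mu_{i+1}<d+2$ for all
$i$. By the Cartan decomposition, and since $H$ is normal in $K$, it suffices to show that $f$ kills
the $H$-invariant elements supported on $Ht_\mu K$ whenever $\mu$ is dominant and
$\mu_i-\mu_{i+1}\ge d+2$ for some $i$.

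For any dominant $\mu$ we have $H\cap\ov B\subset t_\mu Kt_\mu^{-1}$. So the $H$-invariant elements
supported on $Ht_\mu K$ are the sums
\[ y_\mu(x)=\sum_{u\in H^+/H^+_\mu}[ut_\mu,x],\qquad x\in V^{\Gamma_\mu}, \]
where
\[ H^+_\mu=H^+\cap t_\mu Kt_\mu^{-1}
 =\{u\in U:\ord u_{ab}\ge\max(2,\mu_a-\mu_b)\text{ for }a<b\}, \]
and $\Gamma_\mu$ is the image of $t_\mu^{-1}Ht_\mu\cap K$ in $\GL_n(k)$. Explicitly, $\Gamma_\mu$
consists of the $u\in U(k)$ such that $u_{ab}=0$ whenever $a<b$ and $\mu_a-\mu_b<2$.

If $\mu_i-\mu_{i+1}\ge2$, these descriptions show that $\Gamma_{\mu+\omega_i}=\Gamma_\mu$ and
$H^+_{\mu+\omega_i}=t_iH^+_\mu t_i^{-1}$. Therefore
\[ h_i\,y_\mu(x)=\sum_{u\in H^+/t_iH^+t_i^{-1}}\ \sum_{u'\in H^+/H^+_\mu}
 [u\,(t_iu't_i^{-1})\,t_{\mu+\omega_i},x]=y_{\mu+\omega_i}(x). \]
If $\mu_i-\mu_{i+1}\ge d+2$, we conclude that $f(y_\mu(x))=h_i^d\,f(y_{\mu-d\omega_i}(x))=0$.
\end{proof}

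We view $\kind1$ as the space of finitely supported functions on the lattices in $F^n$, so that
$[g,1]$ is the characteristic function $[g\Lambda]$ of the point $g\Lambda$, where $\Lambda=\O^n$.
Then $T_i[L']$ is the sum of the $[L]$ with $\varpi L'\subset L\subset L'$ and $\dim_kL'/L=i$. The
next lemma is a special case of the mod $p$ Lusztig--Kato formula \cite[Prop.~5.1]{Her}, but it
follows at once by counting fixed points.

\begin{lm}\label{lm:ball}
For $m\ge0$, $T_i^m[\Lambda]$ is the characteristic function of the set $\LL_m$ of lattices $L$ such
that $\varpi^m\Lambda\subset L\subset\Lambda$ and $\Lambda/L$ has length $mi$.
\end{lm}

\begin{proof}
The function $c_m=T_i^m[\Lambda]$ is $K$-invariant and supported in $\LL_m$. We use induction on $m$,
the case $m=0$ being clear. Let $m\ge1$ and $L\in\LL_m$. We may assume that $L=t_\mu\Lambda$, with
$m\ge\mu_1\ge\dots\ge\mu_n\ge0$ and $\sum\mu_a=mi$. We have $c_m(L)=\sum c_{m-1}(L')$, where $L'/L$
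runs over the $i$-dimensional subspaces of $\varpi^{-1}L/L\cong k^n$. The pro-$p$ group
$t_\mu U(\O)t_\mu^{-1}\subset K$ preserves $L$ and $c_{m-1}$. It acts on $k^n$ through $U(k)$, which
fixes exactly one $i$-dimensional subspace. Hence
$c_m(L)=c_{m-1}(t_{\mu-\omega_i}\Lambda)$. The conditions on $\mu$ force $\mu_i\ge1$ and
$\mu_{i+1}\le m-1$, so $t_{\mu-\omega_i}\Lambda\in\LL_{m-1}$ and $c_m(L)=1$.
\end{proof}

\begin{prop}\label{prop:nilp}
Let $\pi$ be admissible, with $\Ord_{P^j}\pi=0$ for all $j\in\Delta$ and with $\pi^{\SL_n(F)}=0$.
Then $T_i$ is nilpotent on $\Hom_K(V,\pi)$ for every weight $V$ and every $i\in\Delta$.
\end{prop}

\begin{proof}
Write $V=F(\nu)$, let $\Omega$ be as in Lemma~\ref{lm:far}, and let $f:\kind V\to\pi$ be $G$-linear.
As $\Hom_K(V,\pi)$ is finite-dimensional, it is enough to find $m$ with $fT_i^m=0$.

\emph{Case 1: $\nu_1>\nu_n$.} Define a continuous homomorphism $\delta:B\to\Z$ by
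\[ \delta(b)=n\sum_a\nu_a\ord b_{aa}-\Big(\sum_a\nu_a\Big)\ord\det b. \]
It is trivial on $Z$, so it is bounded on $B\cap\Omega$. Moreover
$\delta(t_i)=\sum_{a\le i<a'}(\nu_a-\nu_{a'})>0$.

Let $v\in V$ be a highest weight vector. In \eqref{eq:Ti}, with $x=v$, choose the representatives in
the form $\kappa=uw$ with $u\in U(\O)$ and $w\in W$. Then $p_i(\kappa^{-1}v)=p_i(w^{-1}v)$. This
equals $w^{-1}v$ if $\langle\nu,w\omega_i\rangle=\langle\nu,\omega_i\rangle$, and is zero otherwise.
So each non-zero term is $[b,v]$, where $b=ut_{w\omega_i}\in B$ satisfies $\delta(b)=\delta(t_i)$.
Iterating, we see that $T_i^m[1,v]$ is a sum of terms $[b,v]$ with $b\in B$ and
$\delta(b)=m\delta(t_i)$. For large $m$ it is therefore supported outside $\Omega$. It is
$H$-invariant, so $f$ kills it. Since $[1,v]$ generates $\kind V$, we get $fT_i^m=0$.

\emph{Case 2: $\nu_1=\dots=\nu_n$.} Then $V=\eta\circ\det|_K$ for a character $\eta$ of $F^\times$
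with $\eta(\varpi)=1$. Twisting by $\eta^{-1}$ affects neither the hypotheses nor the action of
$T_i$, so we may assume that $V$ is trivial.

Let $\LL$ be the set of lattices with the same volume as $\Lambda$, and let $\varphi_r$ be the
translate of $T_i^{nr}[\Lambda]$ by the scalar matrix $\varpi^{-ir}$. By Lemma~\ref{lm:ball},
$\varphi_r$ is the characteristic function of
\[ \{L\in\LL:\varpi^{(n-i)r}\Lambda\subset L\subset\varpi^{-ir}\Lambda\}. \]
These sets increase with $r$ and exhaust $\LL$, because $0<i<n$.

Let $g=\diag(\varpi,1,\dots,1,\varpi^{-1})$, which preserves $\LL$. The set $\LL\cap\Omega\Lambda$ is
finite, so for large $r$ both $\varphi_r$ and $g\varphi_r$ equal $1$ on it. Then
$g\varphi_r-\varphi_r$ is supported outside $\Omega$. It is $H$-invariant, since $\varphi_r$ is
$K$-invariant and $g^{-1}Hg\subset K$. Hence $f$ kills it, and $f(\varphi_r)$ is fixed by $g$ as well
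as by $K$. The group generated by $g$ and $K$ contains all elementary matrices, and so contains
$\SL_n(F)$. Thus $f(\varphi_r)=0$, that is, $fT_i^{nr}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Suppose that (i) and (iii) fail. Then $\Ord_{P^j}\pi=0$ for all $j$, by \S\ref{sec:ord}. Also the
subrepresentation $\pi^{\SL_n(F)}$ is zero, since otherwise $G$ would act on $\pi$ through an abelian
quotient and $\pi$ would be a character by Schur's lemma. So $\pi$ is supersingular by
Proposition~\ref{prop:nilp}. Property (ii) excludes the other two by
Proposition~\ref{prop:ss-cusp}, and (iii) excludes (i) by Lemma~\ref{lm:cell}(i).
\end{proof}

\section{Irreducibility and classification}\label{sec:class}

\subsection{Standard representations}
Recall that a \emph{standard} representation is a product $\Theta=\tau_1\times\dots\times\tau_s$ in
which each $\tau_a$ is a character or is supersingular. By Lemma~\ref{lm:cell}(i) it is generated by
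one vector.

\begin{lm}\label{lm:cover}
Every irreducible admissible representation of $G$ is a quotient of a standard representation.
\end{lm}

\begin{proof}
Characters and supersingular representations are standard. By Theorem~\ref{thm:tri}, any other
irreducible admissible representation is a quotient of $\pi_1\times\dots\times\pi_r$, with $r\ge2$
and each $\pi_a$ irreducible admissible. Now use induction on $n$.
\end{proof}

\begin{lm}\label{lm:block}
Let $\Theta=\tau_1\times\dots\times\tau_s$ be standard, and let $\rho$ be supersingular or of the
form $\St\otimes\eta$. Suppose that $\Hom_G(\Theta,\rho)\ne0$. Then this space is one-dimensional. In
the first case $s=1$ and $\tau_1\cong\rho$. In the second case $s=n$ and
$\tau_1=\dots=\tau_n=\eta$.
\end{lm}

\begin{proof}
The first case follows from Proposition~\ref{prop:ss-cusp}(ii) and Schur's lemma. In the second we
may assume that $\eta=1$. Write $\Theta=\qInd\tau$, and let $L$ be the Levi subgroup of $Q$. By
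\eqref{eq:Astar}, $\St$ is a quotient of $\qInd\St_L$. By Lemma~\ref{lm:bruhat}(ii), $\St_L$ is
irreducible and $\St$ is irreducible under $Q$. So $\CC_Q(\St_L)\cong\St|_Q$ by
Lemma~\ref{lm:cell}(i). Both parts of Lemma~\ref{lm:cell} now give
\[ \Hom_G(\Theta,\St)\into\Hom_Q(\CC_Q(\tau),\CC_Q(\St_L))=\Hom_L(\tau,\St_L). \]
Thus the dimension is one and each $\tau_a$ is a Steinberg representation. On a block of size greater
than one, a Steinberg representation has property (iii) of Theorem~\ref{thm:tri}, so it is neither a
character nor supersingular. Hence $L=T$ and $\tau=1$.
\end{proof}

\subsection{Parameters}
A \emph{parameter} is a pair $(\sigma,J)$ of the following kind. First, $\sigma$ is a tensor product
of supersingular representations of the blocks of a standard Levi subgroup $M_D$. The set
$D\subset\Delta$ is part of the datum $\sigma$, and blocks of size one are allowed. Let
$E=E(\sigma)\subset\Delta-D$ be the set of $j$ such that $\{j\}$ and $\{j+1\}$ are blocks of $M_D$
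carrying the same character. Second, $J$ is a subset of $E$.

We extend $\sigma$ to a representation $\sigma_J$ of $M_{D\cup J}$, by letting $\eta\circ\det$ act on
each block that is obtained by merging blocks carrying $\eta$. Put
\[ I(\sigma,J)=\Ind_{\ov{P_{D\cup J}}}^G\sigma_J\subset I(\sigma,\varnothing). \]
These are precisely the standard representations, and $I(\sigma,J)\subset I(\sigma,J')$ when
$J'\subset J$.

Each block of $M_{D\cup E}$ is of one of two kinds. Either it has size greater than one and carries a
supersingular factor of $\sigma$, or it corresponds to a maximal string
$\eta_a\otimes\dots\otimes\eta_a$ of equal characters in $\sigma$. Inducing in stages, we find
$I(\sigma,J)=X_1\times\dots\times X_r$. Here $X_a$ is the supersingular factor for a block of the
first kind, and $X_a=A_{J_a}\otimes\eta_a$ for a block of the second kind, $J_a$ being the part of
$J$ in that block. Define $\pi(\sigma,J)$ by replacing each $A_{J_a}$ by $\Sp_{J_a}$, and
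$I^*(\sigma,J)$ by replacing each $A_{J_a}$ by $A^*_{J_a}$.

Taking $P=P_{D\cup E}$ and $Q_a=P_{J_a}$ gives a bijection between parameters and the data of
Theorem~\ref{thm:main}; condition (iii) there says that the strings are maximal. The representation
attached to $(\sigma,J)$ in the theorem is $\pi(\sigma,J)$. It is admissible by \S\ref{sec:smooth}.

Let $\pr_J:I(\sigma,\varnothing)\onto I^*(\sigma,J)$ be the natural map. By
Lemma~\ref{lm:bruhat}(i) and exactness of induction,
\begin{equation}\label{eq:pi}
0\ne\pi(\sigma,J)=I(\sigma,J)\Big/\sum_{J\subsetneq J'\subset E}I(\sigma,J')
 \ \cong\ \pr_J\big(I(\sigma,J)\big).
\end{equation}
In this way we regard $\pi(\sigma,J)$ as a subrepresentation of $I^*(\sigma,J)$.

\begin{prop}\label{prop:hom}
Let $(\sigma,J)$ and $(\sigma',J')$ be parameters, with Levi subgroups $M_D$ and $M_{D'}$. Let
$\Phi:I(\sigma',J')\to I^*(\sigma,J)$ be a non-zero $G$-linear map. Then $D'=D$,
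$\sigma'\cong\sigma$, $J'\subset J$, and the image of $\Phi$ contains $\pi(\sigma,J)$.
\end{prop}

\begin{proof}
Write $I(\sigma',J')=\qInd\tau$, where $Q$ has Levi subgroup $L=M_{D'\cup J'}$ and
$\tau=\sigma'_{J'}$. Let $S=D\cup(E(\sigma)-J)$ and $P=MN=P_S$. By \eqref{eq:Astar},
$I^*(\sigma,J)=\pInd\rho$, where $\rho=\bigotimes\rho_c$ and each $\rho_c$ is supersingular or a
twist of $\St$. We recover $\sigma$ from $\rho$ on replacing each $\St\otimes\eta$ by
$\eta\otimes\dots\otimes\eta$. Frobenius reciprocity and Lemma~\ref{lm:jacquet} give
\begin{equation}\label{eq:hom}
\Hom_G\big(I(\sigma',J'),I^*(\sigma,J)\big)
 =\Hom_M\big(\Ind_{\ov Q\cap M}^M(\tau_{\ov N\cap L}),\rho\big).
\end{equation}
In particular $\tau_{\ov N\cap L}\ne0$, which by Proposition~\ref{prop:ss-cusp}(i) forces
$D'\subset S$. Then $\ov N\cap L$ lies in the blocks on which $\tau$ is a character, so
$\tau_{\ov N\cap L}=\tau|_{L\cap M}$. Its induction to $M$ is a tensor product $\bigotimes\Theta_c$
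of standard representations of the blocks of $M$. As the $\Theta_c$ are finitely generated, the space
\eqref{eq:hom} is $\bigotimes_c\Hom(\Theta_c,\rho_c)$.

Lemma~\ref{lm:block} now shows that \eqref{eq:hom} is one-dimensional, that $L\cap M=M_D$, and that
$\tau|_{M_D}\cong\sigma$. Thus $D=D'\cup(J'\cap S)$. An element of $J'\cap S$ would give a block of
$M_D$ of size greater than one on which $\sigma$ is a character, contrary to
Proposition~\ref{prop:ss-cusp}(i). Hence $J'\cap S=\varnothing$, $D'=D$ and $\sigma'\cong\sigma$.
It follows that $J'\subset E(\sigma)-S=J$.

Identify $\sigma'$ with $\sigma$. As $I(\sigma,J')\supset I(\sigma,J)$, the image of
$I(\sigma,J')$ under $\pr_J$ contains $\pi(\sigma,J)\ne0$. So the restriction of $\pr_J$ spans the
line \eqref{eq:hom}, and $\Phi$ has the same image.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
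\emph{Irreducibility.} The non-zero admissible representation $\pi(\sigma,J)$ has an irreducible
subrepresentation $\pi'$. By Lemma~\ref{lm:cover}, $\pi'$ is the image of a map
$I(\sigma',J')\to I^*(\sigma,J)$. By Proposition~\ref{prop:hom}, $\pi'=\pi(\sigma,J)$.

\emph{Exhaustion.} Let $\pi$ be irreducible admissible. By Lemma~\ref{lm:cover} there is a surjection
$I(\sigma,J_0)\onto\pi$. Choose $J\supset J_0$ maximal such that its restriction to $I(\sigma,J)$ is
non-zero. By \eqref{eq:pi} this restriction factors through $\pi(\sigma,J)$, so
$\pi\cong\pi(\sigma,J)$.

\emph{Uniqueness.} An isomorphism $\pi(\sigma',J')\cong\pi(\sigma,J)$ yields a non-zero map
$I(\sigma',J')\to I^*(\sigma,J)$. By Proposition~\ref{prop:hom}, $D'=D$, $\sigma'\cong\sigma$ and
$J'\subset J$. By symmetry $J'=J$. Finally, the parameter determines $P$ and the $\sigma_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
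Let $Q$ be a standard parabolic subgroup with Levi subgroup $L$, and let $\tau$ be an irreducible
admissible representation of $L$. Applying Theorem~\ref{thm:main} to each block of $L$, we see that
$\qInd\tau$ is a subquotient of some $I(\sigma,\varnothing)$ with $M_D\subset L$. List the subsets
$J$ of $E(\sigma)$ in order of decreasing size. The partial sums of the $I(\sigma,J)$ filter
$I(\sigma,\varnothing)$, and by \eqref{eq:pi} the graded pieces are quotients of the
$\pi(\sigma,J)$. These are irreducible and pairwise non-isomorphic, which proves (i).

A supersingular representation $\pi$ has parameter $(\pi,\varnothing)$, with Levi subgroup $G$. By
uniqueness it can occur in $\qInd\tau$ only if $L=G$, so it is supercuspidal. If $\pi$ is not
supersingular, then $n\ge2$, and by Theorem~\ref{thm:tri} it is a quotient of a proper parabolic
induction or a character. A character embeds in a principal series, so in neither case is $\pi$
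supercuspidal.
\end{proof}

\end{document}
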